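\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Sdet}{Sdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\Large\bf A short derivation of the spectral correlation functions\\ of the sum of two complex Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akemann, Checinski and Kieburg determined all spectral correlation functions of the sum of two independent complex Wishart matrices with unequal covariances. Their solution consists of an explicit determinantal kernel when one covariance matrix is scalar, and of a supermatrix integral for ratios of characteristic polynomials in general. We give short proofs of both results, with all constants, starting from the Gaussian matrix entries. The kernel follows from one rank-one identity, used once for each summand, and from a cancellation of factorials. This requires neither a group integral nor the Wishart density. The supermatrix integral follows from one Laplace transform, evaluated by completing a square, so that the superbosonisation theorem is not needed. The proof also supplies the correct contour for spectral parameters on both sides of the real axis, where the integral as originally written can diverge.
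\end{abstract}

\section{Introduction}\label{sec:intro}

The correlated Wishart ensemble describes the sample covariance matrix of independent Gaussian observations. If the underlying covariance changes once during the measurement, one obtains a sum $H=AA^\dagger+BB^\dagger$ of two Wishart matrices with covariances $\Sigma_A\neq\Sigma_B$. Its distribution is in general not unitarily invariant, and this is what makes the eigenvalues hard to access.

Kumar~\cite{Kumar} found the joint eigenvalue density in the half-degenerate case, where $\Sigma_A$ is a multiple of the identity. Akemann, Checinski and Kieburg~\cite{ACK} then solved the model at finite matrix size. In the half-degenerate case they computed the kernel of the determinantal point process. They reached the normalised joint density through a matrix Fourier transform and two unitary group integrals, and the bi-orthogonal polynomials through an extended Andr\'eief formula and a Grassmann integral. For general covariances they wrote the generating function of all $k$-point resolvents as an integral over two supermatrices. That derivation uses two successive Gaussian representations, the spectral theory of pseudo-Hermitian matrices, and the superbosonisation theorem~\cite{Sommers,LSZ}.

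The shortest alternatives that we know are the following. For the kernel one can start from the eigenvalue density of a single correlated Wishart matrix~\cite{James}, bi-orthogonalise it, and apply the theorems of Kuijlaars and Rom\'an~\cite{KR} or Kieburg~\cite{Kieburg} on adding a Laguerre matrix. These rest on Weyl's integration formula and the Harish-Chandra--Itzykson--Zuber (HCIZ) integral. Group integrals can be traded for recursions of interlacing densities, as in Kuijlaars~\cite{Kuijlaars} for the Laguerre summand and in Forrester, Ipsen and Liu~\cite[App.~A.1]{FIL} for a correlated one. One then needs a second transition density, for singular matrices, and an induction over the rank. For the generating function the closest work is that of Alldridge and Shaikh~\cite{AS}. They prove superbosonisation by computing a Laplace transform and developing a uniqueness theory for Laplace transforms of generalised superfunctions.

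Our aim is a shorter and self-contained proof of both results. In each case we work with a family of test functions on which the average acts explicitly. In the half-degenerate case these are determinants of divided differences. They are continuous at degenerate spectra, so a single rank-one identity builds up both summands from the zero matrix. A partial fraction decomposition replaces the induction over the rank, and bi-orthogonality is checked monomial by monomial. In the general case the test functions are exponentials. The inverse superdeterminant is already a Gaussian superposition of exponentials, so no theorem about general superfunctions is required.

The two basic formulas that we use are known, and we include their short proofs. The rank-one identity is an integrated form of the interlacing density found in~\cite{FR,FN}, see also~\cite[Sec.~5]{Kuijlaars}. The Laplace transform is a special case of those in~\cite{AS}. We evaluate it by adding a source to the calculation of the normalisation constant in~\cite[App.~C.3]{ACK}. Using Ingham--Siegel integrals for characteristic polynomials is an idea of Fyodorov~\cite{Fyodorov}; for supersymmetric versions see~\cite{KSG,RKGZ}. Our contribution is the direct passage from these two formulas to the results of~\cite{ACK}.

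Section~\ref{sec:problem} defines the ensemble and states the results. They are proved in section~\ref{sec:half} for the half-degenerate case and in section~\ref{sec:general} for general covariances. Section~\ref{sec:discussion} comments on extensions. Appendix~\ref{app:standard} lists the standard integrals that we use, and appendix~\ref{app:div} shows why a contour in~\cite{ACK} has to be rotated when the imaginary parts of the spectral parameters have mixed signs.

\section{Statement of the Problem}\label{sec:problem}

Let $\Sigma_A$ and $\Sigma_B$ be positive definite $N\times N$ matrices and let $N_A,N_B\geq N$. The independent complex matrices $A$ and $B$ have sizes $N\times N_A$ and $N\times N_B$ and densities
\begin{equation}
\mathcal P_E(E)=\pi^{-NN_E}\det[\Sigma_E]^{-N_E}\,\e^{-\Tr\Sigma_E^{-1}EE^\dagger},\qquad E=A,B.
\end{equation}
We study the eigenvalues $\la_1,\ldots,\la_N$ of $H=AA^\dagger+BB^\dagger$. Their $k$-point correlation function $R_k$ is $N!/(N-k)!$ times the $k$-variable marginal of their symmetric joint density. Brackets $\langle\ldots\rangle$ denote expectation values, and we put
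\begin{equation}
\nu=N_B-N,\qquad m=N_A+\nu,\qquad \Delta(\la)=\prod_{i<j}(\la_j-\la_i).
\end{equation}

\paragraph{Result I: the half-degenerate case.}
Let $\Sigma_A=\sigma_A\eins_N$. By a unitary conjugation we may take $\Sigma_B=\diag(\sigma_1,\ldots,\sigma_N)$. For distinct $\sigma_j$ define
\begin{align}
\varphi_j(y)&=y^m\e^{-y/\sigma_A}\,{}_1F_1\big(\nu+1;m+1;(\sigma_A^{-1}-\sigma_j^{-1})y\big),\label{phi}\\
P^{(j)}(x)&=N_A!\,(N_B-1)!\oint\frac{dz_1}{2\pi i}\oint\frac{dz_2}{2\pi i}\,
\frac{\e^{z_1+z_2}}{z_1^{N_A+1}z_2^{N_B}}\prod_{l\neq j}(x-z_1\sigma_A-z_2\sigma_l),\label{Pj}\\
G_j&=\frac{\nu!}{(N_B-1)!\,m!\,\sigma_A^{N_A}\sigma_j^{\nu+1}}\prod_{l\neq j}\frac1{\sigma_j-\sigma_l},\label{Gj}
\end{align}
where the contours are positively oriented circles around the origin. Then for $1\leq k\leq N$ and positive arguments
\begin{equation}\label{resultI}
R_k(x_1,\ldots,x_k)=\det\big[K_N(x_a,x_b)\big]_{a,b=1}^k,\qquad
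K_N(x,y)=\sum_{j=1}^NG_jP^{(j)}(x)\varphi_j(y).
\end{equation}
The proof also gives the normalised joint density~\eqref{jpdf}, and a form~\eqref{triple} of the kernel that allows coinciding $\sigma_j$.

\paragraph{Result II: general covariances.}
Let $0\leq q\leq\min(N_A,N_B)$ and $p\geq0$. This includes the range $q\leq N$ of~\cite{ACK}. For $x_j\in\mathbb C$ and $y_l\in\mathbb C\setminus[0,\infty)$ consider
\begin{equation}
Z_{q|p}(X)=\left\langle\frac{\prod_{j=1}^p\det[x_j\eins_N-H]}{\prod_{l=1}^q\det[y_l\eins_N-H]}\right\rangle,\qquad
X=\diag(y_1,\ldots,y_q,x_1,\ldots,x_p).
\end{equation}
The derivative $\partial_{x_1}\cdots\partial_{x_k}Z_{k|k}$ at $x=y$ is the $k$-point resolvent $\langle\prod_j\Tr(y_j\eins_N-H)^{-1}\rangle$, which gives the correlation functions by Stieltjes inversion.

The answer is an integral over supermatrices
\begin{equation}\label{measure}
U=\begin{pmatrix}a&\beta\\ \gamma&u\end{pmatrix},\qquad
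d\mu(U)=(2\pi i)^{-p}\Sdet^{p-q}(U)\,[da][du][d\beta\,d\gamma].
\end{equation}
Here $a$ is a positive definite $q\times q$ matrix, $u\in{\rm U}(p)$, and the entries of $\beta$ and $\gamma$ are independent Grassmann variables. The flat measures are specified in appendix~\ref{app:standard}. Put
\begin{equation}\label{Cn}
C_n=\prod_{l=0}^{q-1}\frac1{\pi^l(n-q+l)!}\prod_{l=0}^{p-1}\frac{(n-q+l)!}{\pi^l},\qquad
\Theta=\diag(\theta_1,\ldots,\theta_q,1,\ldots,1).
\end{equation}
Then
\begin{align}
Z_{q|p}(X)={}&C_{N_A}C_{N_B}\int d\mu(U_A)\int d\mu(U_B)\,\e^{-\Str\Theta U_A-\Str\Theta U_B}\Sdet^{N_A}(\Theta U_A)\Sdet^{N_B}(\Theta U_B)\nonumber\\
&\times\Sdet^{-1}\big(\eins_N\otimes X-\Sigma_A\otimes\Theta U_A-\Sigma_B\otimes\Theta U_B\big)\label{resultII}
\end{align}
holds in each of the following situations.
\begin{itemize}
\item[(a)] $\re\theta_l>0$ and $\re(y_l/\theta_l)<0$ for all $l$. The principal root $\theta_l=\sqrt{-y_l}$ always qualifies.
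\item[(b)] $\Theta=\eins$, and the $\im y_l$ are all positive or all negative.
\end{itemize}
With $\Theta=\eins$, eq.~\eqref{resultII} is the formula of~\cite{ACK}. It is written there for all non-real $y_l$, but for mixed signs that integral need not converge, see appendix~\ref{app:div}. Case (a) covers all signs, with the same integrand on the rotated contour $U\to\Theta U$.

\section{Proof in the Half-Degenerate Case}\label{sec:half}

Let $\mathcal F$ be the space of smooth functions on $\mathbb R$ whose derivatives of every order are polynomially bounded. For $f=(f_1,\ldots,f_n)\in\mathcal F^n$ and a Hermitian $n\times n$ matrix $M$ with eigenvalues $\mu_1,\ldots,\mu_n$, set
\begin{equation}\label{Phi}
\Phi_f(M)=\frac{\det[f_i(\mu_j)]}{\Delta(\mu)}=\det\big[f_i[\mu_1,\ldots,\mu_j]\big]_{i,j=1}^n .
\end{equation}
The second form, in terms of divided differences, defines $\Phi_f$ for degenerate spectra too. It shows that $\Phi_f$ is continuous and polynomially bounded in $M$. For $\sigma>0$ we also need the operator
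\begin{equation}
(T_\sigma h)(x)=\int_x^\infty\frac{d\la}{\sigma}\,\e^{-(\la-x)/\sigma}h(\la).
\end{equation}
It maps $\mathcal F$ to itself, and integration by parts shows that it is the inverse of $1-\sigma\partial$ on $\mathcal F$. On tuples it acts componentwise.

\subsection{Adding one Gaussian vector}

Let $g\in\mathbb C^n$ have density $\pi^{-n}\e^{-g^\dagger g}$. We claim that for every Hermitian $M$
\begin{equation}\label{rankone}
\big\langle\Phi_f(M+\sigma gg^\dagger)\big\rangle=\Phi_{T_\sigma f}(M).
\end{equation}
By dominated convergence and unitary invariance it suffices to treat $M=\diag(\mu_1,\ldots,\mu_n)$ with $\mu_1<\cdots<\mu_n$. The variables $r_k=\sigma|g_k|^2$ are independent and exponential with mean $\sigma$. The ordered eigenvalues $\la_j$ of $M+\sigma gg^\dagger$ satisfy
\begin{equation}\label{secular}
\prod_{j=1}^n\frac{z-\la_j}{z-\mu_j}=1-\sum_{k=1}^n\frac{r_k}{z-\mu_k},
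\qquad\text{equivalently}\qquad
r_k=-\frac{\prod_j(\mu_k-\la_j)}{\prod_{l\neq k}(\mu_k-\mu_l)} .
\end{equation}
If all $r_k>0$, the rational function has a zero in each interval $(\mu_j,\mu_{j+1})$, where $\mu_{n+1}=\infty$. Conversely, any $\la_j$ in these intervals give positive $r_k$. Thus $r\mapsto\la$ is a bijection from $(0,\infty)^n$ onto the box $\prod_j(\mu_j,\mu_{j+1})$. The order $1/z$ of eq.~\eqref{secular} gives $\sum_kr_k=\sum_j(\la_j-\mu_j)$, and Cauchy's determinant gives
\begin{equation}
\left|\det\left[\frac{\partial r_k}{\partial\la_j}\right]\right|
=\left|\det\left[\frac{r_k}{\la_j-\mu_k}\right]\right|
=\frac{\Delta(\la)\Delta(\mu)\prod_kr_k}{\prod_{j,k}|\la_j-\mu_k|}=\frac{\Delta(\la)}{\Delta(\mu)} .
\end{equation}
This Jacobian cancels the denominator of $\Phi_f$, so the integral over the box can be done column by column:
\begin{equation}
\big\langle\Phi_f(M+\sigma gg^\dagger)\big\rangle
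=\frac1{\Delta(\mu)}\det\left[\int_{\mu_j}^{\mu_{j+1}}\frac{d\la}\sigma\,\e^{-(\la-\mu_j)/\sigma}f_i(\la)\right].
\end{equation}
The entry equals $T_\sigma f_i(\mu_j)-\e^{-(\mu_{j+1}-\mu_j)/\sigma}\,T_\sigma f_i(\mu_{j+1})$, without the second term if $j=n$. Column operations from right to left remove all second terms, which proves eq.~\eqref{rankone}.

\subsection{The joint probability density}

Let $h\in\mathcal F^N$. Let $\xi$ and $\eta$ be independent Gamma variables with densities $x^{N_A-1}\e^{-x}/(N_A-1)!$ and $x^\nu\e^{-x}/\nu!$.

We first read $B$ by rows, so that $B^\dagger B=\sum_{j=1}^N\sigma_jg_jg_j^\dagger$ with independent standard Gaussian vectors $g_j\in\mathbb C^{N_B}$. The spectrum of $B^\dagger B$ consists of $\nu$ zeros and the spectrum of $BB^\dagger$. Choose
\begin{equation}
f=(1,x,\ldots,x^{\nu-1},x^\nu h_1,\ldots,x^\nu h_N),
\end{equation}
and list the $\nu$ zeros first in eq.~\eqref{Phi}. The matrix of divided differences is then block triangular, with first block $\eins_\nu$. The rule $(xF)[0,\mu_1,\ldots,\mu_j]=F[\mu_1,\ldots,\mu_j]$, applied $\nu$ times to the second block, gives $\Phi_f(B^\dagger B)=\Phi_h(BB^\dagger)$. Hence $N$ applications of eq.~\eqref{rankone} yield
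\begin{equation}\label{wronski}
\big\langle\Phi_h(BB^\dagger)\big\rangle=\Phi_{Tf}(0)
=\det\left[\frac{(\partial^{k-1}Tf_i)(0)}{(k-1)!}\right]_{i,k=1}^{N_B},\qquad
T=\prod_{j=1}^N(1-\sigma_j\partial)^{-1}.
\end{equation}
By partial fractions, each $\partial^{k-1}T$ with $k\leq N_B$ is a linear combination of the $N_B$ operators $1,\partial,\ldots,\partial^{\nu-1},T_{\sigma_1},\ldots,T_{\sigma_N}$. We may therefore use these operators in the columns of eq.~\eqref{wronski}, at the cost of a factor independent of $h$. The new matrix is again block triangular, since $x^\nu h_i$ vanishes to order $\nu$ at the origin. Its second block is $T_{\sigma_j}(x^\nu h_i)(0)=\nu!\,\sigma_j^\nu\langle h_i(\sigma_j\eta)\rangle$. Thus
\begin{equation}\label{Bonly}
\big\langle\Phi_h(BB^\dagger)\big\rangle=c\,\det\big[\langle h_i(\sigma_j\eta)\rangle\big]_{i,j=1}^N,\qquad
c^{-1}=\Delta(\sigma)\prod_{l=0}^{N-1}\frac{(\nu+l)!}{\nu!},
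\end{equation}
where $c$ is found by taking $h_i=x^{i-1}$, for which $\Phi_h=1$.

Next we read $A$ by columns. The matrix $AA^\dagger$ is a sum of $N_A$ independent terms $\sigma_Agg^\dagger$ with $g\in\mathbb C^N$. By eq.~\eqref{rankone}, adding it to $BB^\dagger$ replaces $h_i(x)$ in eq.~\eqref{Bonly} by
\begin{equation}\label{shift}
(1-\sigma_A\partial)^{-N_A}h_i(x)=\langle h_i(x+\sigma_A\xi)\rangle .
\end{equation}
The entries of the determinant become $\langle h_i(\sigma_A\xi+\sigma_j\eta)\rangle$. The density of $\sigma_A\xi+s\eta$ is the convolution
\begin{equation}\label{w}
w_s(y)=\frac{y^m\e^{-y/\sigma_A}}{\sigma_A^{N_A}s^{\nu+1}}\int_0^1dt\,\frac{t^\nu(1-t)^{N_A-1}}{\nu!\,(N_A-1)!}\,\e^{(\sigma_A^{-1}-s^{-1})yt},\qquad y>0,
\end{equation}
and Euler's integral for ${}_1F_1$ shows that $\varphi_j=m!\,\sigma_A^{N_A}\sigma_j^{\nu+1}w_{\sigma_j}$. We arrive at
\begin{equation}\label{master}
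\big\langle\Phi_h(H)\big\rangle=\tilde c\,\det\left[\int_0^\infty dy\,h_i(y)\varphi_j(y)\right]_{i,j=1}^N,\qquad
\tilde c=c\prod_{j=1}^N\frac1{m!\,\sigma_A^{N_A}\sigma_j^{\nu+1}} .
\end{equation}

For $h_i=x^{i-1}\chi$ with $\chi\in C_c^\infty(\mathbb R)$ the left-hand side is $\langle\prod_j\chi(\la_j)\rangle$. By polarisation, integrals of such products determine a symmetric measure. Andr\'eief's formula applied to the right-hand side thus identifies the joint density as
\begin{equation}\label{jpdf}
\frac{\tilde c}{N!}\,\Delta(\la)\det[\varphi_j(\la_i)]_{i,j=1}^N .
\end{equation}
This is Kumar's density, with the normalisation found in~\cite{ACK}.

\subsection{Bi-orthogonality and the kernel}

For a polynomial $F$, Cauchy's formula gives $n!\oint\frac{dz}{2\pi i}\,\e^zz^{-n-1}F(z)=(1+\partial)^nF(0)$. The $z_1$-integral in eq.~\eqref{Pj} therefore acts as $(1-\sigma_A\partial_x)^{N_A}$, and it is undone by the average~\eqref{shift} over $\xi$, as in~\cite[Sec.~4.2]{KR}. What remains is
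\begin{equation}
\big\langle P^{(i)}(\sigma_A\xi+s\eta)\big\rangle
=(N_B-1)!\oint\frac{dz}{2\pi i}\,\frac{\e^z}{z^{N_B}}\Big\langle\prod_{l\neq i}(s\eta-\sigma_lz)\Big\rangle .
\end{equation}
The product is homogeneous of degree $N-1$ in $(\eta,z)$. The monomial $\eta^{N-1-b}z^b$ contributes
\begin{equation}
\frac{(N_B-1-b)!}{\nu!}\cdot\frac{(N_B-1)!}{(N_B-1-b)!}=\frac{(N_B-1)!}{\nu!},
\end{equation}
whatever the value of $b$. Up to this factor we may simply set $\eta=z=1$:
\begin{equation}
\int_0^\infty dy\,P^{(i)}(y)\,w_s(y)=\frac{(N_B-1)!}{\nu!}\prod_{l\neq i}(s-\sigma_l).
\end{equation}
At $s=\sigma_j$ this is the bi-orthogonality relation $G_j\int_0^\infty dy\,P^{(i)}(y)\varphi_j(y)=\delta_{ij}$.

Now take $h_i=(1+\epsilon\chi)P^{(i)}$ in eq.~\eqref{master}. The $P^{(i)}$ have degree $N-1$, so $\Phi_h(H)$ is a constant times $\prod_j(1+\epsilon\chi(\la_j))$. Dividing by the same identity at $\epsilon=0$, whose right-hand side is non-zero by bi-orthogonality, we obtain
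\begin{equation}\label{fredholm}
\Big\langle\prod_{j=1}^N\big(1+\epsilon\chi(\la_j)\big)\Big\rangle
=\det\left[\delta_{ij}+\epsilon\,G_j\int_0^\infty dy\,\chi(y)P^{(i)}(y)\varphi_j(y)\right].
\end{equation}
On the left the coefficient of $\epsilon^k$ is $\frac1{k!}\int R_k\prod_a\chi(x_a)\,dx_a$. On the right it is a sum of principal minors, which by the Andr\'eief and Cauchy--Binet formulas equals $\frac1{k!}\int\det[K_N(x_a,x_b)]\prod_a\chi(x_a)\,dx_a$. As $\chi$ is arbitrary, Result~I follows.

The sum over $j$ in the kernel is a sum of residues. For $x,y>0$ this gives a three-fold integral of the type considered in~\cite[Sec.~3.4]{ACK},
\begin{equation}\label{triple}
K_N(x,y)=N_A!\,\nu!\oint\!\oint\!\oint\frac{dz_1\,dz_2\,ds}{(2\pi i)^3}\,\frac{\e^{z_1+z_2}}{z_1^{N_A+1}z_2^{N_B}}\,
\frac{w_s(y)\,\det[(x-z_1\sigma_A)\eins_N-z_2\Sigma_B]}{(x-z_1\sigma_A-z_2s)\det[s\eins_N-\Sigma_B]} .
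\end{equation}
The $s$-contour lies in the right half-plane and encloses the spectrum of $\Sigma_B$. The $z$-circles are so small that $|z_1\sigma_A+z_2s|<x$ for $s$ on and inside it. This expression is continuous in $\Sigma_B$, locally uniformly in $x,y>0$, and the law of $H$ is weakly continuous in $\Sigma_B$. Hence eq.~\eqref{triple} is also a correlation kernel when some $\sigma_j$ coincide.

\section{Proof in the Non-Degenerate Case}\label{sec:general}

The body of a matrix is its value when all Grassmann variables are set to zero. We call a supermatrix \emph{admissible} if the body of its upper left block has a positive definite Hermitian part.

\subsection{A Laplace transform}

Let $J=\left(\begin{smallmatrix}s&\rho\\ \tau&t\end{smallmatrix}\right)$ be an admissible $(q|p)\times(q|p)$ supermatrix with $t$ invertible, and let $n\geq q$ be an integer. We claim that
\begin{equation}\label{laplace}
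C_n\int d\mu(U)\,\Sdet^n(U)\,\e^{-\Str JU}=\Sdet^{-n}(J).
\end{equation}
The integral converges absolutely, because $\Sdet^{n+p-q}(U)$ is polynomial in $a$ by the first form in eq.~\eqref{sdet}. By the second form, the integrand with respect to the flat measure is
\begin{equation}
\left(\frac{\det a}{\det[u-\gamma a^{-1}\beta]}\right)^{n+p-q}\exp\big[-\Tr sa-\Tr\rho\gamma+\Tr\tau\beta+\Tr tu\big].
\end{equation}
At fixed $a$ we shift $u\to u+\gamma a^{-1}\beta$. This leaves the integral unchanged. Indeed, the shift is nilpotent, so by Taylor's formula it adds finitely many terms $(\partial F/\partial u_{ij})[du]$ with $F$ holomorphic near ${\rm U}(p)$. These are exact forms on a closed manifold.

The Grassmann variables now occur only in the exponent, where we complete the square:
\begin{equation}
\Tr t\gamma a^{-1}\beta+\Tr\tau\beta-\Tr\rho\gamma
=\Tr\big[t(\gamma+t^{-1}\tau a)\,a^{-1}(\beta+a\rho t^{-1})\big]+\Tr\rho t^{-1}\tau a .
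\end{equation}
Here we used that exchanging two odd matrices under a trace costs a sign. The Berezin integral of the exponential of the first term is the determinant of the map $\gamma\mapsto t\gamma a^{-1}$, namely $\det[t]^q\det[a]^{-p}$. The integral in eq.~\eqref{laplace} has therefore factorised into
\begin{equation}
\det[t]^q\int_{{\rm U}(p)}\frac{[du]}{(2\pi i)^p}\,\frac{\e^{\Tr tu}}{\det[u]^{n-q+p}}\;
\int_{a>0}[da]\,\det[a]^{n-q}\,\e^{-\Tr(s-\rho t^{-1}\tau)a}.
\end{equation}
By the classical integrals~\eqref{cone} and~\eqref{circle} this equals $C_n^{-1}\det[t]^n\det[s-\rho t^{-1}\tau]^{-n}$, which proves eq.~\eqref{laplace}.

\subsection{Expectation value of ratios of characteristic polynomials}

Assume condition (a). Then $\Theta$, $\Theta^{-1}$ and $\widehat X=-\Theta^{-1}X$ are admissible. Let $\Psi$ be the $(q|p)\times N$ matrix of the Gaussian integral~\eqref{gauss}, and write $Q_E=\Psi\Sigma_E^T\bar\Psi$ for $E=A,B$. The body of $Q_E$ has a positive semi-definite upper left block and vanishes elsewhere. Hence eq.~\eqref{laplace} applies to $J=\Theta+Q_E$, and we have
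\begin{align}
\Sdet^N(-\Theta)\,Z_{q|p}(X)
&=\big\langle\Sdet^{-1}(\eins_N\otimes\widehat X+H\otimes\Theta^{-1})\big\rangle\nonumber\\
&=\int[d\Psi]\,\e^{-\Str\widehat X\Psi\bar\Psi}\prod_{E}\det\big[\eins_N+\Sigma_E^T\bar\Psi\Theta^{-1}\Psi\big]^{-N_E}\nonumber\\
&=\int[d\Psi]\,\e^{-\Str\widehat X\Psi\bar\Psi}\prod_{E}\Sdet^{N_E}(\Theta)\,\Sdet^{-N_E}(\Theta+Q_E)\nonumber\\
&=\int[d\Psi]\,\e^{-\Str\widehat X\Psi\bar\Psi}\prod_{E}C_{N_E}\int d\mu(U_E)\,\Sdet^{N_E}(\Theta U_E)\,\e^{-\Str(\Theta+Q_E)U_E}.\label{chain}
\end{align}
The second line follows from eq.~\eqref{gauss} and the Gaussian integrals over the columns of $A$ and $B$. The third line is eq.~\eqref{sylvester}, and the fourth is eq.~\eqref{laplace}. The $\Psi$-integral is now Gaussian again, and by eq.~\eqref{gauss} it gives
\begin{equation}
\Sdet^{-1}\big(\eins_N\otimes\widehat X+\Sigma_A\otimes U_A+\Sigma_B\otimes U_B\big).
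\end{equation}
Division by $\Sdet^N(-\Theta)$ yields eq.~\eqref{resultII}.

We interchanged integrals twice. Let $z$ be the commuting block of $\Psi$. After expanding in the Grassmann variables, every coefficient is bounded by a polynomial times
\begin{equation}
\e^{-\delta\,(\Tr zz^\dagger+\Tr AA^\dagger+\Tr BB^\dagger)}\qquad\text{or}\qquad
\e^{-\delta\,(\Tr zz^\dagger+\Tr a_A+\Tr a_B)},
\end{equation}
respectively, for some $\delta>0$. The reason is that $\widehat X$ and $\Theta$ are admissible, while the bodies of the coupling terms $\Str\Theta^{-1}\Psi H^T\bar\Psi$ and $\Str Q_EU_E$ have non-negative real parts. Fubini's theorem applies, and case (a) is proved.

For case (b) set $\Theta=\eins$ and suppose that all $\im y_l\geq\delta>0$. In the last superdeterminant of eq.~\eqref{resultII}, the body of the upper left block is $\eins_N\otimes\diag(y_1,\ldots,y_q)$ minus a Hermitian matrix. Its inverse has norm at most $1/\delta$. The integral thus converges locally uniformly, and both sides of eq.~\eqref{resultII} are holomorphic on the product of upper half-planes. By case (a) they agree on the open subset where all $\re y_l<0$, so they agree throughout. The same argument applies to the lower half-planes. This completes the proof of Result~II.

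The averages of a single characteristic polynomial and of its inverse are the cases $(q|p)=(0|1)$ and $(1|0)$:
\begin{align}
\big\langle\det[x\eins_N-H]\big\rangle&=N_A!N_B!\oint\frac{dz_1}{2\pi i}\oint\frac{dz_2}{2\pi i}\,\frac{\e^{z_1+z_2}}{z_1^{N_A+1}z_2^{N_B+1}}\det[x\eins_N-z_1\Sigma_A-z_2\Sigma_B],\label{char}\\
\big\langle\det[y\eins_N-H]^{-1}\big\rangle&=\int_0^\infty\!\!\int_0^\infty\frac{ds_1\,ds_2}{(N_A-1)!(N_B-1)!}\,\frac{s_1^{N_A-1}s_2^{N_B-1}\e^{-s_1-s_2}}{\det[y\eins_N-s_1\Sigma_A-s_2\Sigma_B]},
\end{align}
with $\im y\neq0$. Comparing eqs.~\eqref{char} and~\eqref{Pj}, we recover the interpretation of $P^{(j)}$ given in~\cite{ACK}. It is the mean characteristic polynomial of the ensemble with parameters $(N-1,N_A,N_B-1)$ in which $\sigma_j$ is deleted.

\section{Discussion and Outlook}\label{sec:discussion}

We have derived the kernel and the generating function of~\cite{ACK} from the identities~\eqref{rankone} and~\eqref{laplace}. The first replaces the matrix Fourier transform, Weyl's formula, both group integrals and the Grassmann calculation of the polynomials. The second replaces the second Gaussian representation, the pseudo-Hermitian diagonalisation and the superbosonisation theorem. It fixes the normalisation at the same time.

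Both proofs treat the summands of $H$ one at a time. In eq.~\eqref{chain} the index $E$ may run over any number of independent Wishart matrices with $N_E\geq q$, which proves the Gaussian formula for several epochs stated in~\cite[Sec.~4]{ACK}. In section~\ref{sec:half} only $N_A\geq1$ was used. Further summands with scalar covariance merely add factors to the operator in eq.~\eqref{shift}.

We have not repeated the expansion of $Z_{1|1}$ in coordinates that serves as an example in~\cite{ACK}, and we make no claim about the large-$N$ limit sketched there. For such an analysis the freedom in $\Theta$ may be useful, since the two-point function in the bulk involves spectral parameters on opposite sides of the real axis.

\appendix

\section{Conventions and Standard Integrals}\label{app:standard}

For a supermatrix with blocks as in eq.~\eqref{measure} one defines
\begin{equation}\label{sdet}
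\Str U=\Tr a-\Tr u,\qquad
\Sdet U=\frac{\det[a-\beta u^{-1}\gamma]}{\det u}=\frac{\det a}{\det[u-\gamma a^{-1}\beta]} .
\end{equation}
We read $\Sdet^{-1}$ as the reciprocal of the last expression, so it only requires $a$ to be invertible. The supertrace is cyclic and the superdeterminant is multiplicative, see~\cite{Berezin}. For rectangular supermatrices $V$ of size $N\times(q|p)$ and $W$ of size $(q|p)\times N$, cyclicity and $\ln\Sdet=\Str\ln$ give
\begin{equation}\label{sylvester}
\det[\eins_N+VW]=\Sdet(\eins+WV).
\end{equation}

Let $\Psi=\binom z\zeta$ and $\bar\Psi=(z^\dagger,\bar\zeta)$. Here $z$ is a complex $q\times N$ matrix, and $\zeta$ and $\bar\zeta$ are $p\times N$ and $N\times p$ matrices of independent Grassmann variables. We normalise the flat measure by $\int[d\Psi]\,\e^{-\Str\Psi\bar\Psi}=1$. For ordinary $N\times N$ matrices $S_r$ and supermatrices $U_r$, the Gaussian integral reads
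\begin{equation}\label{gauss}
\int[d\Psi]\exp\Big[-\sum_r\Str U_r\Psi S_r^T\bar\Psi\Big]=\Sdet^{-1}\Big(\sum_rS_r\otimes U_r\Big),
\end{equation}
provided the supermatrix on the right is admissible. Indeed, in terms of the columns $\psi_j$ of $\Psi$ the exponent is $-\sum_{r,i,j}(S_r)_{ij}\bar\psi_iU_r\psi_j$. Integrating first over $z$ and then over $\zeta,\bar\zeta$ gives the reciprocal of the last form in eq.~\eqref{sdet}.

In eq.~\eqref{measure}, $[da]$ is the Lebesgue measure in the independent real and imaginary parts of the entries of $a$. The sign of the Berezin measure is fixed by $\int[d\beta\,d\gamma]\,\e^{\Tr\gamma\beta}=1$. The form $[du]$ is a constant multiple of $\bigwedge_{i,j}du_{ij}$. As in~\cite{ACK}, it is scaled so that the Haar measure $(2\pi i)^{-p}\det[u]^{-p}[du]$ has total mass $\prod_{l=0}^{p-1}\pi^l/l!$.

For integers $n\geq q$ and $k\geq0$, and for $s$ with positive definite Hermitian part, we have
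\begin{align}
\int_{a>0}[da]\,\det[a]^{n-q}\e^{-\Tr sa}&=\det[s]^{-n}\prod_{l=0}^{q-1}\pi^l(n-q+l)!\,,\label{cone}\\
\int_{{\rm U}(p)}\frac{[du]}{(2\pi i)^p}\,\frac{\e^{\Tr tu}}{\det[u]^{k+p}}&=\det[t]^k\prod_{l=0}^{p-1}\frac{\pi^l}{(k+l)!}\,.\label{circle}
\end{align}
For positive definite $s$ and unitary $t$, the dependence on $s$ and $t$ follows from the substitutions $a\to s^{-1/2}as^{-1/2}$ and $u\to t^{-1}u$. It extends to complex $s$ and $t$ by holomorphy, and to entries with nilpotent parts by Taylor expansion.

The values at $s=\eins_q$ and $t=\eins_p$ only serve to identify the constant~\eqref{Cn}. The first is the complex multivariate Gamma function~\cite{James}. For the second, expand $\e^{\Tr u}$ in Schur polynomials, whose coefficients are the reciprocal products of hook lengths~\cite[Ch.~I]{Macdonald}. Orthogonality of characters selects $\det[u]^k$. Its diagram is a $p\times k$ rectangle, with hook product $\prod_{l=0}^{p-1}(k+l)!/l!$.

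\section{Divergence of the Unrotated Integral}\label{app:div}

Take $N=q=2$, $p=0$, $\Sigma_A=\eins_2$, $\Sigma_B=2\,\eins_2$ and $X=\diag(1+i,1-i)$. Then $Z_{2|0}(X)$ is finite. With $\Theta=\eins$, the right-hand side of eq.~\eqref{resultII} is the average of $\det[X-v]^{-2}$, where $v=U_A+2U_B$ has a continuous, strictly positive density on the cone of positive definite matrices. Now
\begin{equation}
\omega=\det[X-v]=(1-v_{11})(1-v_{22})+1-|v_{12}|^2+i(v_{11}-v_{22})
\end{equation}
vanishes at the interior point $v_{11}=v_{22}=2$, $v_{12}=\sqrt2$ of this cone. The gradients of $\re\omega$ and $\im\omega$ are linearly independent there, so they can be completed to local coordinates. Since $|\omega|^{-2}$ is not integrable near $0\in\mathbb C$, the integral does not converge absolutely. For mixed signs of the $\im y_l$ one therefore cannot in general take $\Theta=\eins$.

\end{document}
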